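\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\CB}{\textnormal{CB}}
\newcommand{\cb}{\textnormal{cb}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title[Cantor-Bendixson ranks of marked groups]{On Cantor-Bendixson ranks of marked groups: an elementary proof of Cornulier's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornulier proved that every ordinal below $\omega^\omega$ is the Cantor-Bendixson rank of a finitely presented, 2-generated, metabelian-by-(finite cyclic) group. We give a short proof, which uses nothing deeper than Hilbert's basis theorem.
\end{abstract}
\maketitle

\section{Introduction}

For a group $G$, let $\NN(G)$ be the set of its normal subgroups, with the topology induced by the product topology of $\{0,1\}^G$. When $G$ is the free group $F_d$, this is the space $\mathcal{G}_d$ of {\it marked groups} on $d$ generators \cite{Gri}, a normal subgroup standing for the corresponding quotient.

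The derived subsets of a topological space $X$ are defined by transfinite induction: $X^{(0)}=X$, the set $X^{(\alpha+1)}$ consists of the non-isolated points of $X^{(\alpha)}$, and one takes intersections at limit ordinals. We write $\CB_X(x)=\alpha$ when $x$ is an isolated point of $X^{(\alpha)}$. The {\it Cantor-Bendixson rank} of a group $G$ is $\cb(G)=\CB_{\NN(G)}(\{1\})$.

The isolated points of $\mathcal{G}_d$ were studied in \cite{CGP}. We give a new proof of the following result on higher ranks \cite[Theorem~1.2]{Co2}.

\begin{thm}[Cornulier]\label{main}
Let $\alpha<\omega^\omega$ be an ordinal. Then $\alpha=\cb(H)$ for some finitely presented group $H$ which is generated by two elements and is metabelian-by-(finite cyclic). Consequently, for each $d\ge 2$, some point of $\mathcal{G}_d$ has Cantor-Bendixson rank $\alpha$.
\end{thm}

The proof in \cite{Co2} computes the exact rank of certain groups of affine transformations in characteristic zero. It uses Gulliksen's ordinal length \cite{Gul} and its relation to Krull dimension, versions of this length for group extensions and for finite group actions, and the residual finiteness of finitely generated metabelian groups. Finite presentability comes from the Bieri-Strebel criterion \cite{BS}, and two generators are reached by passing to a subgroup. That theory also gives the rank of every finitely generated metabelian group, a question we do not address. For Theorem \ref{main}, three observations make it unnecessary.

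\begin{itemize}
\item No rank has to be computed. If $G$ satisfies max-n (the ascending chain condition on normal subgroups), then any maximal element of $\NN(G)^{(\alpha)}$ has rank exactly $\alpha$. So we only need this set to be non-empty.
\item We can therefore define $G$ by a finite presentation, and get the lower bound from an action of $G$, without asking whether the action is faithful.
\item We work in characteristic $p$, with a cyclic group of order $p-1$ on top. Two of the three generators then merge into one. Moreover the cyclic group acts diagonally, so every monomial ideal gives a normal subgroup, and the lower bound is a direct induction along the lexicographic order.
\end{itemize}

Several ingredients come from earlier work. Our groups are modelled on the groups $\Gamma'_d$ of \cite[Section~2]{Co2}, where a cyclic group of order $2d$ permutes the $2d$ units $x_i$, $1-x_i$ of a ring. Relation (\ref{r3}) below, and its use to propagate commutation, are due to Baumslag \cite{Ba1,Ba2} and Remeslennikov \cite{Rem}; the triangular grid attached to this relation appears for instance in \cite{CR}. The deduction of max-n from the basis theorem is Hall's \cite{Hal}. Finding an isolated point by a chain condition is a standard device (see \cite{PS}, and compare \cite[Proposition~1.3]{Co2}). Finally, Lemma \ref{lex} is an explicit counterpart of the lower bounds obtained by ordinal length in \cite{Co1} and \cite[Paragraph~3.3]{Co2}. What we need of these ideas is proved below.

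\setcounter{tocdepth}{1}
\tableofcontents

\noindent\textbf{Outline.} Section \ref{examples} defines the groups, states two propositions about them, and deduces Theorem \ref{main}. The propositions are proved in Sections \ref{monomial} and \ref{commutation}, neither of which depends on the other.

\section{A family of finitely presented groups}\label{examples}

\subsection{Construction}
Fix an odd prime $p=2n+1$, and let $b_0,\dots,b_{2n-1}$ be the standard basis of $\Z^{2n}$. For $0\le i<2n$ and $x=(x_0,\dots,x_{2n-1})\in\Z^{2n}$, define words in three letters $u,e,s$ by
$$e_i=s^ies^{-i},\qquad e^x=e_0^{x_0}\cdots e_{2n-1}^{x_{2n-1}},\qquad u_x=e^x\,u\,(e^x)^{-1}.$$
Let $G_p$ be the group with generators $u,e,s$ and the finitely many relations
\begin{align}
&u^p=s^{2n}=[u,s]=1,\label{r1}\\
&[e_i,e_j]=1\qquad(0\le i<j<2n),\label{r2}\\
&u=u_{b_0}u_{b_n},\label{r3}\\
&[u,u_x]=1\qquad(x\in\{0,1\}^{2n}).\label{r4}
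\end{align}

By (\ref{r2}), the map $x\mapsto e^x$ is a homomorphism from $\Z^{2n}$ onto a subgroup $Q$ of $G_p$. By (\ref{r1}), conjugation by $s$ fixes $u$ and permutes the $e_i$ cyclically. Thus both $e$ and $s$ normalize $Q$ and permute the $u_x$ by conjugation. It follows that
$$A=\langle u_x: x\in\Z^{2n}\rangle$$
and $AQ$ are normal subgroups of $G_p$. The quotient $G_p/AQ$ is generated by the image of $s$, so it is finite cyclic.

\begin{prop}\label{lower}
The set $\NN(G_p)^{(\alpha)}$ is non-empty for every $\alpha\le\omega^{n-1}$.
\end{prop}

\begin{prop}\label{structure}
The group $G_p$ is 2-generated, is metabelian-by-(finite cyclic), and satisfies max-n.
\end{prop}

\subsection{Proof of Theorem \ref{main}}
Suppose that $N$ is the normal closure of a finite subset of a group $G$. Then
$$O_N=\{M\in\NN(G):M\supseteq N\}$$
is open in $\NN(G)$, and $M\mapsto M/N$ is a homeomorphism from $O_N$ onto $\NN(G/N)$. Since $O^{(\alpha)}=O\cap X^{(\alpha)}$ for any open subset $O$ of a space $X$, we get
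\begin{equation}\label{local}
\cb(G/N)=\alpha\iff\CB_{\NN(G)}(N)=\alpha.
\end{equation}

Given $\alpha<\omega^\omega$, choose a prime $p=2n+1$ with $\alpha\le\omega^{n-1}$. The set $\NN(G_p)^{(\alpha)}$ is non-empty by Proposition \ref{lower}. By max-n, it has an element $N$ which is maximal for inclusion, and $N$ is the normal closure of a finite set. By maximality, the open set $O_N$ meets $\NN(G_p)^{(\alpha)}$ in $N$ alone. So $N$ has rank $\alpha$, and by (\ref{local}) the group $H=G_p/N$ satisfies $\cb(H)=\alpha$.

The group $H$ is obtained from $G_p$ by adding finitely many relations, so it is finitely presented. As a quotient of $G_p$, it is 2-generated and metabelian-by-(finite cyclic). Finally, for $d\ge 2$, take an epimorphism $F_d\to H$. Its kernel is the normal closure of a finite set, because $H$ is finitely presented. By (\ref{local}), this kernel is a point of rank $\alpha$ in $\mathcal{G}_d$.\qed

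\section{Monomial ideals and Cantor-Bendixson rank}\label{monomial}

\subsection{An action on power series}
The polynomial $t^n+1$ divides $t^{p-1}-1$, so it has $n$ distinct roots $\lambda_1,\dots,\lambda_n$ in $\F_p$. Let $R=\F_p[[z_1,\dots,z_n]]$, and let $\sigma$ be the automorphism of $R$ given by the substitution $z_j\mapsto\lambda_jz_j$. Put
$$y_i=\tfrac12+\lambda_1^iz_1+\dots+\lambda_n^iz_n\qquad(0\le i<2n).$$
These series have non-zero constant term, so they are units of $R$. We have $y_i=\sigma^i(y_0)$, and since $\lambda_j^n=-1$,
$$\sigma^{2n}=\mathrm{id},\qquad y_0+y_n=1.$$

Let $u,e,s$ act on the set $R$ by the bijections
$$u:f\mapsto f+1,\qquad e:f\mapsto y_0f,\qquad s:f\mapsto\sigma(f).$$
These satisfy (\ref{r1}). The word $e_i$ acts as multiplication by $y_i$, which gives (\ref{r2}). The word $u_x$ acts as translation by $y^x=\prod_iy_i^{x_i}$, which gives (\ref{r3}) and (\ref{r4}). We have therefore defined an action of $G_p$. Each $a\in A$ acts as translation by some $\tau(a)\in R$, and $\tau:A\to(R,+)$ is a homomorphism.

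\begin{lem}\label{tau}
The image of $\tau$ contains $\F_p[z_1,\dots,z_n]$. If $I$ is an ideal of $R$ with $\sigma(I)=I$, then $\tau^{-1}(I)$ is a normal subgroup of $G_p$.
\end{lem}
\begin{proof}
The image is an additive subgroup containing every $y^x$, so it contains the ring $\F_p[y_0,\dots,y_{n-1}]$. This ring contains each $z_j$, because the Vandermonde matrix $(\lambda_j^i)_{0\le i<n,\,1\le j\le n}$ is invertible.

If $a\in A$ and $\tau(a)=f$, then $\tau$ maps $uau^{-1}$, $eae^{-1}$, $sas^{-1}$ to $f$, $y_0f$, $\sigma(f)$ respectively. Each of these lies in $I$ if and only if $f$ does, so the three generators normalize $\tau^{-1}(I)$.
\end{proof}

\subsection{Proof of Proposition \ref{lower}}
Call a set $U$ of monomials in $z_1,\dots,z_n$ an {\it upper set} if it is stable under multiplication by each variable. The series involving only monomials from $U$ then form an ideal $I_U$ of $R$. Since $\sigma$ multiplies each monomial by a non-zero scalar, $\sigma(I_U)=I_U$. By Lemma \ref{tau}, we obtain a map
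$$U\longmapsto N_U=\tau^{-1}(I_U)\in\NN(G_p).$$
It is injective, because every monomial lies in the image of $\tau$. By its definition, it preserves inclusions and intersections.

Write $z=z_n$. The monomials in the other variables $z_1,\dots,z_{n-1}$ are well-ordered by the lexicographic order, with order type $\omega^{n-1}$. List them in increasing order as $(m_\gamma)_{\gamma<\omega^{n-1}}$. Multiplication by any of these variables moves a monomial further along the list.

\begin{lem}\label{lex}
Let $\alpha\le\omega^{n-1}$, and let $U$ be an upper set containing no monomial $m_\gamma z^l$ with $\gamma<\alpha$ and $l\ge 0$. Then $N_U\in\NN(G_p)^{(\alpha)}$.
\end{lem}
\begin{proof}
We argue by induction on $\alpha$, for all $U$ at once. There is nothing to prove for $\alpha=0$. The hypothesis for $\alpha$ implies the hypothesis for every smaller ordinal, which settles the limit case.

Let $\alpha=\beta+1$. For each integer $k\ge 0$, consider the upper set
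$$U_k=U\cup\{m_\gamma z^l:\gamma\ge\beta,\ l\ge k\}.$$
Neither $U$ nor $U_k$ contains a monomial $m_\gamma z^l$ with $\gamma<\beta$. By induction, $N_U$ and all the $N_{U_k}$ lie in $\NN(G_p)^{(\beta)}$. The sets $U_k$ decrease and have intersection $U$. Hence the subgroups $N_{U_k}$ decrease and have intersection $N_U$, so they converge to $N_U$. None of them equals $N_U$, since $m_\beta z^k\in U_k\setminus U$. Thus $N_U$ is not isolated in $\NN(G_p)^{(\beta)}$.
\end{proof}

Proposition \ref{lower} follows by taking $U=\emptyset$.\qed

\section{Commutation and the triangular grid}\label{commutation}

\begin{lem}\label{abelian}
The group $A$ is abelian.
\end{lem}
\begin{proof}
Let $S=\{x\in\Z^{2n}:[u,u_x]=1\}$. Conjugation by $e^x$ shows that $u_x$ commutes with $u_{x'}$ if and only if $x'-x\in S$. In particular $S=-S$, and we have to prove that $S=\Z^{2n}$.

Fix $i$ with $0\le i<n$. Conjugating (\ref{r3}) by $e^xs^i$ gives
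$$u_x=u_{x+b_i}\,u_{x+b_{i+n}}\qquad(x\in\Z^{2n}).$$
The centralizer of $u$ is a subgroup, so if $S$ contains two vertices of a triangle $\{x,\,x+b_i,\,x+b_{i+n}\}$, then it contains the third. Since $S=-S$, the same holds for the triangles $\{x,\,x-b_i,\,x-b_{i+n}\}$.

Let $P_i=\Z b_i+\Z b_{i+n}$, and let $C_i=\{0,\,b_i,\,b_{i+n},\,b_i+b_{i+n}\}$ be its unit square. In a coset $x+P_i$, the triangles of these two kinds form the tiling of the plane obtained by cutting each unit square along its antidiagonal. If $S$ contains the vertices of one triangle, then it contains those of each triangle sharing an edge with it, and so, step by step, those of all triangles of the tiling. Therefore, for every $x\in\Z^{2n}$,
\begin{equation}\label{spread}
x+C_i\subseteq S\quad\Longrightarrow\quad x+P_i\subseteq S.
\end{equation}
By (\ref{r4}), the set $S$ contains $C_0+\dots+C_{n-1}$. Applying (\ref{spread}) for $i=0,\dots,n-1$ in turn replaces each summand $C_i$ by $P_i$. So $S$ contains $P_0+\dots+P_{n-1}=\Z^{2n}$.
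\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
By (\ref{r1}) we have $(us)^p=u^ps^{2n+1}=s$, so $G_p$ is generated by $us$ and $e$.

By Lemma \ref{abelian}, the normal subgroup $AQ$ is metabelian, and we have seen that $G_p/AQ$ is finite cyclic.

Conjugation by the $e^x$ makes the abelian group $A$ a module over the Laurent polynomial ring $\Z[\Z^{2n}]$, generated by $u$. This module is noetherian by Hilbert's basis theorem. The group $G_p/A$ has the finitely generated abelian subgroup $AQ/A$ of finite index, so its subgroups satisfy the ascending chain condition. If $(N_k)$ is an ascending sequence of normal subgroups of $G_p$, then the submodules $N_k\cap A$ and the subgroups $N_kA/A$ are both eventually constant. Hence $(N_k)$ is eventually constant.
\end{proof}

\end{document}
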